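\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rh}{\mathcal{H}}
\newcommand{\hd}{\mathcal{H}\text{-}\dim}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title[Extremal dimension of $p$-harmonic measure]{The extremal dimension of $p$-harmonic measure on connected boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far the dimension of $p$-harmonic measure can move from Makarov's value $1$. In a simply connected plane domain we show that it lies between $1$ and $4/(p+2)$. This holds for all $1<p<\infty$ and all $p$-homogeneous uniformly convex integrands.

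We then prove, in every $\R^n$, that the infimum of the dimension of $p$-harmonic measure over all continua has exact order $1/p$ as $p\to\infty$. In particular, the infimum over simply connected plane domains, which Lewis asked for, is determined up to an absolute factor for all $p\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $1<p<\infty$. Let $f:\R^n\setminus\{0\}\to(0,\infty)$ be of class $C^2$ and homogeneous of degree $p$, and put $f(0)=0$. Assume that for some $c_*\geq1$,
\begin{equation}\label{f}
c_*^{-1}|\xi|^2\leq\langle \mathcal{D}^2f(\eta)\xi,\xi\rangle\leq c_*|\xi|^2\qquad\text{whenever } |\eta|=1,\ \xi\in\R^n .
\end{equation}
We consider the Euler--Lagrange equation
\begin{equation}\label{eq}
\nabla\cdot \mathcal{D}f(\nabla u)=0 .
\end{equation}
For $f(\eta)=|\eta|^p$ this is the $p$-Laplace equation.

Let $K$ be a compact set. We call $u$ \emph{admissible for $K$} if $u\geq0$ is continuous in an open set $N\supset K$, vanishes on $K$, and is a weak solution to \eqref{eq} in $\{u>0\}$. Such a $u$ is a weak subsolution in $N$. Hence (see \cite[Chapters 7 and 21]{HKM}) there is a positive measure $\mu$ with
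\begin{equation}\label{mu}
\int\langle \mathcal{D}f(\nabla u),\nabla\phi\rangle\,dx=-\int\phi\,d\mu\qquad\text{for all }\phi\in C_0^\infty(N).
\end{equation}
We write $\mu_f$ for the restriction of $\mu$ to $K$. When $f(\eta)=|\eta|^p$ we write $\mu_p$ and speak of \emph{$p$-harmonic measure}. By a measure $\mu_f$ \emph{for a bounded domain} $\Om$ we mean the case where $K=\partial\Om$, $u>0$ in $N\cap\Om$, and $u=0$ in $N\setminus\Om$. The \emph{Hausdorff dimension} $\hd\mu_f$ is the least Hausdorff dimension of a Borel set on which $\mu_f$ is concentrated.

If $p=2$ and $u$ is a Green function, then $\mu_2$ is a multiple of harmonic measure $\omega$. The model for everything below is the following theorem from \cite{M85}.

\begin{thmx}[Makarov]
If $\Om\subset\R^2$ is a bounded simply connected domain, then $\hd\omega=1$.
\end{thmx}

Jones and Wolff \cite{JW88} proved that $\hd\omega\leq1$ in every plane domain. In space the dimension can exceed $n-1$ (Wolff \cite{W95}) but is bounded away from $n$ (Bourgain \cite{B87}). We refer to \cite{BJ26} for the recent explicit bounds.

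For $p\neq2$, Bennewitz and Lewis \cite{BL05} found that Makarov's theorem fails. On the von Koch snowflake, $\hd\mu_p>1$ if $p<2$ and $\hd\mu_p<1$ if $p>2$. One inequality survives in each range. It was proved for the $p$-Laplacian in \cite{LNP11} and for general $f$ in \cite{A14}.

\begin{thmx}[Lewis, Nystr\"om, Poggi-Corradini; Akman]\label{thmB}
Let $\mu_f$ be a measure for a bounded simply connected domain in $\R^2$. Then $\hd\mu_f\geq1$ if $1<p\leq2$, and $\hd\mu_f\leq1$ if $2\leq p<\infty$.
\end{thmx}

The second inequality extends to all dimensions and all sets \cite{ALV17}.

\begin{thmx}[Akman, Lewis, Vogel]\label{thmC}
If $p>n$, then $\mu_f$ is concentrated on a set of $\sigma$-finite $\rh^{n-1}$ measure. For corner Cantor sets and $p\geq n$ one has $\hd\mu_f\leq n-1-\delta$ for some $\delta>0$.
\end{thmx}

These theorems give the direction in which the dimension moves, but not how far it can go. Lewis \cite{L12} asked for the supremum (when $p<2$) and the infimum (when $p>2$) of $\hd\mu_p$ over simply connected domains. Some connectedness is needed here, since for $p>n$ an isolated point of $K$ can be an atom. Our first theorem supplies the inequalities opposite to those of Theorem \ref{thmB}.

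\begin{theorem}\label{main1}
Let $n=2$, let $f$ be as in \eqref{f}, and let $\mu_f$ be a measure for a bounded simply connected domain.
\begin{itemize}
\item[a)] If $1<p\leq2$, then $\hd\mu_f\leq 4/(p+2)$.
\item[b)] If $2\leq p<\infty$, then $\mu_f(E)=0$ for every Borel set $E$ of Hausdorff dimension less than $4/(p+2)$.
\end{itemize}
\end{theorem}

Thus $\hd\mu_f$ always lies between $1$ and $4/(p+2)$. The bound does not depend on $c_*$, and at $p=2$ it is Makarov's theorem. Part b) cannot come from a pointwise estimate, because at the tip $y$ of a slit one has $\mu_p(B(y,r))\approx r^{1/p}$.

Our second theorem shows that the order of b) is correct, and that the same order holds in space. A \emph{continuum} is a compact connected set with more than one point.

\begin{theorem}\label{main2}
For each $n\geq2$ there are $p_0=p_0(n)$ and $c=c(n)\geq 1$ such that the following holds when $p\geq p_0$.
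\begin{itemize}
\item[a)] If $K\subset\R^n$ is a continuum, then every $p$-harmonic measure on $K$ vanishes on all Borel sets of Hausdorff dimension less than $1/(cp)$.
\item[b)] There is a continuum $K\subset\R^n$ on which every $p$-harmonic measure satisfies $\hd\mu_p\leq c/p$.
\item[c)] If $n=2$, there is a bounded simply connected domain for which every $p$-harmonic measure satisfies $\hd\mu_p\leq c/p$.
\end{itemize}
\end{theorem}

Combining the two theorems, and using a disk when $2\leq p<p_0$, we obtain the following.

\begin{corollary}
Let $d(p)$ be the infimum of $\hd\mu_p$ over bounded simply connected plane domains. There is an absolute constant $c$ such that
\[
\frac{4}{p+2}\leq d(p)\leq\frac{c}{p+2}\qquad\text{for all }2\leq p<\infty .
\]
\end{corollary}

\begin{remark}
We know of no earlier proof that $d(p)\to0$. We do not determine the exact extremal values, and we do not claim that $4/(p+2)$ is attained when $p\neq2$. We give no example matching Theorem \ref{main1} a). The domain in Theorem \ref{main2} c) is not claimed to be a Jordan domain.
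\end{remark}

Section \ref{prep} collects standard estimates. Section \ref{jac} proves a weighted gradient bound, from which Theorem \ref{main1} is deduced in Section \ref{pf1}. Section \ref{super} constructs supersolutions for large $p$, and Section \ref{pf2} contains the proof of Theorem \ref{main2}.

The scheme of Section \ref{jac} is to pair the saddles of a family of potentials with their maxima and then integrate a signed Jacobian. This idea comes from the recent solutions of Brennan's conjecture for conformal maps \cite{O26,BIPS26}. For the Laplacian, Proposition \ref{moment} amounts to the bound $B_b(t)\leq t^2/4$ of Binder, Ivrii, Prause, and Smirnov \cite{BIPS26} for $|t|<1$. We replace their complex analysis by two divergence identities which hold for every $f$.

Theorem \ref{main2} rests on a different mechanism. For large $p$, the angular profile of $u^{p-1}$ around a point of $K$ is dominated by an approximate solution of the heat equation on the sphere, in the slow time $p^{-1}\log(1/r)$. Every other point of $K$ erases almost a hemisphere of this profile. Consequently a point which is surrounded by $K$ within far fewer than $p$ scales receives almost no mass. We build a continuum from a generator in which all but $n+1$ pieces are surrounded in this way.

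\section{Notation and Preparatory Lemmas}\label{prep}

We write $B(x,r)$ for open balls and $d(x,E)$ for distance. Throughout,
\[
a=p-1,\qquad b=p-2 .
\]
We use freely the comparison principle between weak subsolutions and supersolutions to \eqref{eq}; see \cite[Chapter 3]{HKM}. Testing \eqref{mu} with a cutoff and using Caccioppoli's inequality gives the following standard estimate.

\begin{lemma}\label{umu}
If $u$ is admissible and $\overline B(y,2r)\subset N$, then
\[
\mu_f(B(y,r))\leq c(p,n,c_*)\,r^{n-p}\max_{\overline B(y,2r)}u^{a}.
\]
\end{lemma}

From here to the end of Section \ref{pf1} we take $n=2$. Let $\Om$ be simply connected with $B(0,3)\subset\Om\subset B(0,R)$. Put $W=\overline B(0,1)$ and $D=\Om\setminus W$. The \emph{capacitary function} of $D$ is the continuous function $u$ on $\R^2$ which solves \eqref{eq} in $D$, equals $1$ on $W$, and equals $0$ outside $\Om$.

\begin{lemma}\label{cap}
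The capacitary function has the following properties.
\begin{itemize}
\item[a)] It is H\"older continuous in $\R^2$, with constants depending only on $p,c_*,R$. Its gradient is locally bounded and H\"older continuous in $D$, with constants depending in addition on the distance to $\partial D$.
\item[b)] Suppose that $\partial\Om$ is smooth and that $f$ is smooth away from $0$. Then $u\in C^\infty(\overline D)$, $\nabla u\neq0$ on $\overline D$, and $u$ is a weak supersolution in $\Om$. Moreover, for some $c=c(p,c_*,R)$,
\begin{equation}\label{inner}
1-u(x)\leq c\,d(x,W)\ \text{ in }\R^2,\qquad c^{-1}\leq|\nabla u|\leq c\ \text{ on }\partial W .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part a) and the fact that $\nabla u\neq0$ in $D$ are in \cite[Section 2]{A14}; the radius of the inner disk plays no role in those proofs. In the smooth case $u\in C^{1,\alpha}(\overline D)$ by \cite{Li88}, and $\nabla u\neq0$ on $\partial D$ by Hopf's lemma. Schauder theory then gives $u\in C^\infty(\overline D)$. Since $\mathcal Df(\nabla u)$ points into $W$ along $\partial W$, an integration by parts shows that $u$ is a supersolution in $\Om$.

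The concave function $(R^2-|x|^2)/(R^2-1)$ is a supersolution in $D$, so it lies above $u$ there. For $A=c_*^2$, the function $(|x|^{-A}-2^{-A})/(1-2^{-A})$ is a subsolution in $1<|x|<2$, so it lies below $u$ there. These two barriers give \eqref{inner}.
\end{proof}

Suppose that $f$ is smooth away from $0$, and put
\[
H=f^{1/p},\qquad H^\circ(z)=\max\{\langle z,\eta\rangle:H(\eta)=1\}.
\]
Both functions are convex, positively homogeneous of degree $1$, and smooth away from $0$. Their level curves have positive curvature. They need not be even. For $\eta,z\neq0$ we have the usual duality relations
\begin{equation}\label{dual}
\begin{gathered}
H^\circ(\nabla H(\eta))=H(\nabla H^\circ(z))=1,\\
\nabla H(\nabla H^\circ(z))=\frac{z}{H^\circ(z)},\qquad \nabla H^\circ(\nabla H(\eta))=\frac{\eta}{H(\eta)} .
\end{gathered}
\end{equation}
It follows that $z\mapsto\nabla\log H^\circ(z)$ is injective. In the basis formed by $z$ and the tangent to the level curve through $z$, the Hessian of $\log H^\circ$ is diagonal, with one negative and one positive entry. Thus
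\begin{equation}\label{hess}
\det \mathcal D^2\log H^\circ<0 .
\end{equation}

\section{A signed Jacobian estimate}\label{jac}

Fix real numbers $s$ and $\ep$ with
\begin{equation}\label{par}
0<|s|<a,\qquad bs\geq0,\qquad \ep_*(s):=\frac{s(s+b)}{p^2+bs}<\ep<1 .
\end{equation}
The first two conditions imply that $s(s+b)>0$ and $0<\ep_*(s)<1$. In this section $c$, and the bounds implicit in $O(1)$, depend only on $p,c_*,R,s,\ep$.

\begin{proposition}\label{moment}
The capacitary function of $D$ satisfies
\[
\int_D u^{\ep-1}|\nabla u|^{p+s}\,dx\leq c .
\]
\end{proposition}

Until the last paragraph of this section we assume that $f$ and $\partial\Om$ are smooth. Set
\[
m=a+s+\ep>0,\qquad k=\frac{p+s}{m}>1 .
\]
On $\overline D$ define
\[
g=H(\nabla u),\quad \nn=\nabla H(\nabla u),\quad L=\frac ug,\quad T(x)=x-kL(x)\,\nn(x),\quad w=u^{\ep-1}g^{p+s}.
\]
By Lemma \ref{cap}, the map $T$ is smooth on $\overline D$. It is the identity on $\partial\Om$. Near $\partial\Om$ the function $u$ is comparable to $d(\cdot,\partial\Om)$, so
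\[
I:=\int_Dw\,dx<\infty .
\]

\begin{lemma}\label{identity}
We have
\[
\int_D w\det \mathcal DT\,dx=\frac{(p^2+bs)\ep-s(s+b)}{m\,s(s+b)}\,I+O(1).
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\nn_1\,d\nn_2-\nn_2\,d\nn_1$. Since $\nn$ takes values in a curve, $d\nn_1\wedge d\nn_2=0$, so $\vartheta$ is closed. Define functions $X$ and $Z$ by
\[
X=L\langle\nn,\nabla\log g\rangle,\qquad Z\,dx=-L^2\,d\log g\wedge\vartheta .
\]
Equation \eqref{eq} reads $\nabla\cdot(g^a\nn)=0$, that is, $L\,\nabla\cdot\nn=-aX$.

By homogeneity, $\langle\nabla u,\nn\rangle=g$ and $\langle\nabla u,d\nn\rangle=0$. Hence $u_{x_1}\vartheta=g\,d\nn_2$ and $u_{x_2}\vartheta=-g\,d\nn_1$, which gives
\begin{equation}\label{wedge}
du\wedge\vartheta=g\,(\nabla\cdot\nn)\,dx .
\end{equation}
Using $dL=g^{-1}du-L\,d\log g$, we find
\[
\nabla\cdot(L\nn)=1-pX,\qquad d(L\nn_1)\wedge d(L\nn_2)=L\,dL\wedge\vartheta=(Z-aX)\,dx .
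\]
Therefore
\begin{equation}\label{det}
\det \mathcal DT=1-k+k(p-ak)X+k^2Z .
\end{equation}

Next, \eqref{eq} and \eqref{wedge} give the two identities
\[
\nabla\cdot(u^\ep g^{a+s}\nn)=w\,(\ep+sX),\qquad
d\big(u^{1+\ep}g^{b+s}\vartheta\big)=-w\,\big(a(1+\ep)X+(s+b)Z\big)\,dx .
\]
Integrate them over $D$. The boundary terms on $\partial\Om$ vanish because $\ep>0$. Those on $\partial W$ are $O(1)$, by \eqref{inner} and because $\nn(x)=\nabla H(-x)$ there. We obtain
\[
\int_DwX\,dx=-\frac\ep s\,I+O(1),\qquad \int_DwZ\,dx=\frac{a\ep(1+\ep)}{s(s+b)}\,I+O(1).
\]
By \eqref{det}, the integral in the lemma equals $\Lambda I+O(1)$ for a constant $\Lambda$. Since $m(1-k)=\ep-1$ and $m(p-ak)=s+p\ep$,
\begin{align*}
m^2s(s+b)\Lambda&=(\ep-1)\,m\,s(s+b)-(p+s)(s+p\ep)(s+b)\ep+a(p+s)^2\ep(1+\ep)\\
&=(p^2+bs)\ep^2+\big(a(p+s)^2-2s(s+b)\big)\ep-(a+s)s(s+b)\\
&=(a+s+\ep)\big((p^2+bs)\ep-s(s+b)\big).
\end{align*}
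As $a+s+\ep=m$, the lemma follows.
\end{proof}

The next lemma is the second place, after Lemma \ref{cap}, where simple connectivity is used.

\begin{lemma}\label{count}
We have $\displaystyle\int_Dw\det \mathcal DT\,dx\leq c$.
\end{lemma}

\begin{proof}
For $\xi\in\R^2$ consider the continuous function $V_\xi:\Om\to(0,\infty]$ given by
\[
V_\xi(x)=\frac{u(x)}{H^\circ(x-\xi)^k}.
\]

\emph{Step 1: critical points.} By \eqref{dual}, a point $x\in D\setminus\{\xi\}$ is critical for $V_\xi$ exactly when $T(x)=\xi$. At such a point $H^\circ(x-\xi)=kL(x)$, and so
\begin{equation}\label{value}
V_\xi(x)^m=k^{-km}w(x).
\end{equation}
Differentiating the identity $\nabla\log u(x)=k(\nabla\log H^\circ)(x-T(x))$, we see that at a critical point
\[
\mathcal D^2\log V_\xi(x)=-k\,(\mathcal D^2\log H^\circ)(x-\xi)\,\mathcal DT(x).
\]
By \eqref{hess}, the critical points with $\det \mathcal DT>0$ are nondegenerate saddles. Those with $\det \mathcal DT<0$ are nondegenerate extrema.

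By Sard's theorem, the regular values of $T$ outside $T(\partial D)\cup\partial D$ form an open set of full measure. Near such a value, the critical points are finitely many smooth functions $x_i(\xi)$, and
\[
\nabla_\xi\big[\log V_\xi(x_i(\xi))\big]=k(\nabla\log H^\circ)(x_i(\xi)-\xi).
\]
These gradients differ for different $i$. Hence, for almost every $\xi$, the critical points in $D$ are finite in number, nondegenerate, and have distinct values. Fix such a $\xi\notin\partial D$ and write $V=V_\xi$. Note that $V\to0$ at $\partial\Om$.

\emph{Step 2: superlevel sets have no holes.} Let $\Gamma\subset\Om$ be a Jordan curve on which $V\geq\lambda>0$. We claim that $V\geq\lambda$ inside $\Gamma$.

The inside of $\Gamma$ lies in $\Om$, where $u$ is a supersolution. The function $\phi=H^\circ(\cdot-\xi)^k$ is a subsolution away from $\xi$, because \eqref{dual} gives
\[
\nabla\cdot \mathcal Df(\nabla\phi)=p\,k^a\big((k-1)a+1\big)H^\circ(\cdot-\xi)^{(k-1)a-1}>0 .
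\]
The part of $\{u<\lambda\phi\}$ inside $\Gamma$ stays away from $\xi$, and $u=\lambda\phi$ on its boundary. By comparison it is empty, which proves the claim.

Now let $x$ be a saddle and let $\lambda=V(x)$. Near $x$ there are two sectors in which $V>\lambda$, alternating with two in which $V<\lambda$. The two upper sectors lie in different components of $\{V>\lambda\}$. Otherwise there would be a Jordan curve in $\{V>\lambda\}\cup\{x\}$ passing through $x$ from one upper sector to the other. It would enclose one of the lower sectors, contrary to the claim.

\emph{Step 3: peaks.} Call a local maximum point of $V$ in $\Om$ a \emph{peak}. On $W$ we have $V=H^\circ(\cdot-\xi)^{-k}$. So by convexity a peak is of one of three kinds:
\begin{itemize}
\item a critical point in $D$ with $\det \mathcal DT<0$;
\item the point $\xi$, if $\xi\in\Om$;
\item the unique point $z\in W$ which minimizes $H^\circ(\cdot-\xi)$, if $\xi\notin W$.
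\end{itemize}
If $z$ is a peak, then $V(z)\leq c$. Indeed, compare $V(z)$ with $V(z+t(\xi-z))$ and use \eqref{inner}. This gives $1-ct|\xi-z|\leq(1-t)^k$ for small $t>0$, so $|\xi-z|\geq k/c$.

\emph{Step 4: pairing.} Rank the peaks by the value of $V$, breaking ties arbitrarily. For $\lambda>0$, each component of $\{V>\lambda\}$ contains a peak. Call the highest ranked one its \emph{top}. To a saddle $x$, assign the lower ranked of the tops of the two components found in Step 2. The assigned peak has a larger value than $x$, and it is never the highest ranked peak.

This assignment is injective. To see this, let $P$ be assigned to $x$ and let $\lambda'<V(x)$. The component of $\{V>\lambda'\}$ containing $P$ contains $x$ and both components attached to $x$. So $P$ is not its top, and $P$ cannot be assigned to a saddle of value $\lambda'$.

It follows that the sum of $V^m$ over the saddles is at most the sum of $V^m$ over all peaks except the highest. If $\xi\notin\Om$, there is at most one peak not of the first kind, and its contribution is no larger than that of the omitted peak. If $\xi\in\Om$, the omitted peak is $\xi$, and $z$ contributes at most $c$. In both cases
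\[
\sum_{x\in D,\ T(x)=\xi}\operatorname{sgn}\big(\det \mathcal DT(x)\big)\,V_\xi(x)^m\leq c\,\chi_\Om(\xi).
\]
Integrate in $\xi$ and apply \eqref{value} and the area formula to finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
By \eqref{par}, the coefficient of $I$ in Lemma \ref{identity} is positive. So Lemmas \ref{identity} and \ref{count} give $I\leq c$, which settles the smooth case.

In general, average $f$ over small rotations with a smooth weight. This gives smooth integrands $f_j$ which satisfy \eqref{f} with the same $c_*$ and converge to $f$ in $C^2$ on the unit circle. Use the Riemann map to exhaust $\Om$ by smooth simply connected domains $\Om_j$. For large $j$ these contain $B(0,5/2)$, which serves as well as $B(0,3)$ in all the arguments above. Let $u_j$ be the corresponding capacitary functions. By Lemma \ref{cap} a) and uniqueness, $u_j\to u$ uniformly, and $\nabla u_j\to\nabla u$ locally uniformly in $D$. Fatou's lemma completes the proof.
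\end{proof}

\section{Proof of Theorem \ref{main1}}\label{pf1}

After a translation and a dilation we may assume that $B(0,3)\subset\Om$. Let $u$ be the capacitary function, and let $\hat u$ be the function defining $\mu_f$. By comparison, $\hat u\leq Cu$ near $\partial\Om$. In this section $C$ may depend on all the data, but not on the radius $r$ or on the center $y$.

Let $s$, $\ep$, $m$ be as in Section \ref{jac}, and put $P=p+s>1$ and $v=u^{m/P}$. Proposition \ref{moment} says that
\[
\int_D|\nabla v|^P\,dx\leq C .
\]
Let $y\in\partial\Om$, let $r$ be small, and let $4r<t<5r$. The circle $\partial B(y,t)$ meets the connected unbounded set $\R^2\setminus\Om$, on which $v=0$. By the maximum principle for $u$,
\[
\max_{\overline B(y,4r)}v\leq\max_{\partial B(y,t)}v\leq\int_{D\cap\partial B(y,t)}|\nabla v|\,d\rh^1 .
\]
Averaging in $t$ and using H\"older's inequality, we get
\[
\max_{\overline B(y,4r)}u^m\leq Cr^{P-2}\int_{D\cap B(y,5r)}|\nabla v|^P\,dx .
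\]

Let $\mathcal Q_r$ be the family of half-open dyadic squares of side $r$ with positive $\mu_f$ measure. Each lies in a ball $B(y,2r)$ with $y\in\partial\Om$, and the balls $B(y,5r)$ have bounded overlap. Put $q=m/a$. From Lemma \ref{umu} and the last display,
\begin{equation}\label{renyi}
\sum_{Q\in\mathcal Q_r}\mu_f(Q)^q\leq Cr^{-bq+P-2}=Cr^{(s-b\ep)/a}.
\end{equation}

Now $q-1=(s+\ep)/a$, and
\[
s+\ep_*(s)=\frac{as(p+2+s)}{p^2+bs},\qquad s-b\,\ep_*(s)=\frac{4as}{p^2+bs}.
\]
So if $\ep$ is close to $\ep_*(s)$, then $q-1$ has the sign of $s$. The right side of \eqref{renyi} is then $Cr^{(q-1)\beta}$, where
\[
\beta=\frac{s-b\ep}{s+\ep}\longrightarrow\frac4{p+2+s}\qquad\text{as }\ep\downarrow\ep_*(s).
\]

To prove a), let $p\leq2$ and take $s<0$, so that $q<1$. Fix $\beta'>\beta$. By \eqref{renyi}, the squares in $\mathcal Q_r$ with $\mu_f(Q)<r^{\beta'}$ have total measure at most $Cr^{(1-q)(\beta'-\beta)}$. There are at most $Cr^{-\beta'}$ other squares in $\mathcal Q_r$. By the Borel--Cantelli lemma, $\mu_f$-almost every point lies in one of these other squares for every small dyadic $r$. Hence $\hd\mu_f\leq\beta'$. Now let $\beta'\downarrow\beta$, then $\ep\downarrow\ep_*(s)$, and then $s\uparrow0$.

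To prove b), let $p\geq2$ and take $s>0$, so that $q>1$. Fix $0<\beta'<\beta$. The squares with $\mu_f(Q)>r^{\beta'}$ have total measure at most $Cr^{(q-1)(\beta-\beta')}$. So for $\mu_f$-almost every point, all sufficiently small dyadic squares containing it satisfy $\mu_f(Q)\leq r^{\beta'}$. By the mass distribution principle, $\mu_f$ vanishes on Borel sets of zero $\rh^{\beta'}$ measure. Now let $\beta'\uparrow\beta$, then $\ep\downarrow\ep_*(s)$, and then $s\downarrow0$. \qed

\section{Supersolution estimates}\label{super}

From now on $n\geq2$ is arbitrary and $f(\eta)=|\eta|^p$. Constants $c$ depend only on $n$. We assume that $p\geq p_0(n)\geq4n$, and we increase $p_0$ finitely many times.

For admissible $u$ and $\overline B(y,r)\subset N$, put
\[
M(y,r)=r^{n-p}\max_{\overline B(y,r)}u^{a}.
\]
The maximum is attained on $\partial B(y,r)$. The function $|x-y|^{(p-n)/a}$ is $p$-harmonic away from $y$. By comparison in a punctured ball,
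\begin{equation}\label{mono}
r\mapsto M(y,r)\ \text{ is nondecreasing if } y\in K .
\end{equation}
Since $(1-2/p)^{-p}\leq8$ for large $p$, inclusion of balls and \eqref{mono} give
\begin{equation}\label{shift}
M(z,r)\leq8M(y,R)\qquad\text{if }z\in K,\quad |z-y|\leq 2R/p,\quad r\leq(1-2/p)R .
\end{equation}

We first record how one zero of $u$ affects the profile of $u$ around another.

\begin{lemma}\label{cut}
Let $y,z\in K$ with $z=y+\delta Rv$, where $|v|=1$ and $0<\delta<1$. Assume that $\overline B(z,R)\subset N$. If $|\theta|=1$ and $\langle\theta,v\rangle\geq\delta$, then
\[
R^{n-p}\,u(y+R\theta)^a\leq(1-\delta^2)^{(p-n)/2}M(z,R).
\]
\end{lemma}

\begin{proof}
We have $|y+R\theta-z|^2=R^2(1-2\delta\langle\theta,v\rangle+\delta^2)\leq(1-\delta^2)R^2$. Now apply \eqref{mono} at $z$.
\end{proof}

The next lemma carries a bound for the profile inward. We give $S^{n-1}\times[0,\infty)$ the product metric and coordinates $(\theta,\tau)$. In the lemma, $\nabla$ and $\nabla^2$ refer to this metric, and $\Delta_S$ is the spherical Laplacian.

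\begin{lemma}\label{barrier}
Let $\Psi>0$ be smooth on $S^{n-1}\times[0,\infty)$, with $|\nabla\Psi|\leq G\Psi$ for a constant $G\leq p/4$. Suppose that
\begin{equation}\label{crit}
(p-n)\Psi_\tau\geq\Delta_S\Psi+\Psi_{\tau\tau}+b\,\nabla^2\Psi(\nu,\nu)
\end{equation}
for every unit vector $\nu$ whose spherical component has length at most $2G/p$. Let $y\in K$ and $\overline B(y,R)\subset N$. If the inequality
\[
r^{n-p}\,u(y+r\theta)^a\leq\Psi\big(\theta,\log(R/r)\big)\qquad\text{for all }\theta\in S^{n-1}
\]
holds for $r=R$, then it holds for $0<r\leq R$.
\end{lemma}

\begin{proof}
Put $\tau=\log(R/r)$, $U=(r^{p-n}\Psi)^{1/a}$, and $\Phi=\log U$. Then
\[
a\nabla\Phi=\nabla\log\Psi-(p-n)\partial_\tau .
\]
This vector has length at least $p/2$. Hence $\nu=\nabla\Phi/|\nabla\Phi|$ has spherical component of length at most $2G/p$.

The Euclidean metric is $r^2$ times the product metric. So the Euclidean $p$-Laplacian of $U$ equals
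\begin{multline*}
r^{-n}\,\nabla\cdot\big(\Psi|\nabla\Phi|^{b}\nabla\Phi\big)\\
=\frac{|\nabla\Phi|^{b}}{a\,r^n}\Big[-(p-n)\Psi_\tau+\Delta_S\Psi+\Psi_{\tau\tau}+b\,\nabla^2\Psi(\nu,\nu)-b\,\frac{\langle\nabla\Psi,\nu\rangle^2}{\Psi}\Big].
\end{multline*}
By \eqref{crit}, $U$ is a supersolution in $B(y,R)\setminus\{y\}$. Since $u(y)=0$ and $U>0$, comparison gives $u\leq U$.
\end{proof}

We use Lemma \ref{barrier} with two profiles. The first yields a definite decay over $2p$ scales.

\begin{lemma}\label{decay}
There is $\gamma=\gamma(n)\in(0,1)$ with the following property. If $y\in K$, $\overline B(y,R)\subset N$, and $K$ meets $\partial B(y,R/p)$, then
\[
M(y,e^{-2p}R)\leq(1-\gamma)M(y,R).
\]
\end{lemma}

\begin{proof}
We may assume that $M(y,R)=1$. Let $z=y+(R/p)v\in K$ with $|v|=1$, and put $R'=2R/p$. By \eqref{mono}, the function $\theta\mapsto (R')^{n-p}u(y+R'\theta)^a$ is at most $1$. By Lemma \ref{cut} and \eqref{shift}, it is at most $8(3/4)^{(p-n)/2}\leq1/2$ on the cap $\langle\theta,v\rangle\geq1/2$.

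Fix a smooth function $h_0$ of $\langle\theta,v\rangle$ with $1/2\leq h_0\leq1$, which equals $1$ off this cap and is not identically $1$. Let $h(\theta,t)$ solve $h_t=\Delta_Sh$ with initial value $h_0$. Then $1/2\leq h\leq1$, and the first and second derivatives of $h$ in $(\theta,t)$ are bounded by $c$. The strong maximum principle gives $h(\cdot,1)\leq1-2\gamma$ for some $\gamma=\gamma(n)>0$. Put
\[
\Psi(\theta,\tau)=h\Big(\theta,\frac{\tau}{p-n}\Big)+\frac{A\tau}{p^2},\qquad 1\leq A\leq p .
\]
Then $|\nabla\Psi|\leq c\Psi$. For the vectors $\nu$ in Lemma \ref{barrier} we have $|\Psi_{\tau\tau}|+|\nabla^2\Psi(\nu,\nu)|\leq c/p^2$, while
\[
(p-n)\Psi_\tau-\Delta_S\Psi=A(p-n)/p^2 .
\]
So \eqref{crit} holds for a suitable $A=A(n)$. Applying Lemma \ref{barrier} in $B(y,R')$, we get
\[
M(y,e^{-(p-n)}R')\leq1-2\gamma+A/p\leq1-\gamma .
\]
Since $e^{-2p}R\leq e^{-(p-n)}R'$, the lemma follows from \eqref{mono}.
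\end{proof}

The second profile yields the key estimate. We say that $x\in K$ is \emph{$(\eta,\rho,t)$-surrounded} if for every unit vector $\theta$ there is a point $z\in K$ with
\begin{equation}\label{surr}
\rho\leq|z-x|\leq e^t\rho\qquad\text{and}\qquad\langle\theta,z-x\rangle\geq\eta\,|z-x| .
\end{equation}

\begin{lemma}\label{shadow}
Suppose that $\operatorname{diam}K\leq2$, $y_0\in K$, and $\overline B(y_0,p)\subset N$. Let $x\in K$ be $(\eta,\rho,t)$-surrounded, where $p^{-1/10}\leq\eta\leq1$ and $\sqrt p\leq t\leq p/n^2$. Then
\[
M(x,\rho)\leq c\,\exp\Big(-\frac\eta2\sqrt{\frac pt}\,\Big)\,M(y_0,p).
\]
\end{lemma}

\begin{proof}
We may assume that $M(y_0,p)=1$. Put
\[
\lambda=\sqrt{p/t}\in[n,p^{1/4}],\qquad \kappa=3\lambda^2/p,\qquad\delta=\eta/2 .
\]
Fix a unit vector $\theta_0$, and let $z$ be as in \eqref{surr} for $\theta_0$. Write $z=x+\delta Rv$ with $|v|=1$. Then $\rho\leq R\leq4p^{1/10}\leq p-2$. By \eqref{shift}, both $M(x,R)$ and $M(z,R)$ are at most $8$. For large $p$ we also have
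\[
(1-\delta^2)^{(p-n)/2}\leq e^{-\delta^2(p-n)/2}\leq e^{-\lambda\delta}.
\]
So by Lemma \ref{cut}, $R^{n-p}u(x+R\theta)^a\leq\Psi(\theta,0)$ for all $\theta$, where
\[
\Psi=8e^{-\lambda\delta}+E,\qquad E(\theta,\tau)=8\exp\big(\lambda(\delta-\langle\theta,v\rangle)+\kappa\tau\big).
\]

We check the hypotheses of Lemma \ref{barrier} with $G=2\lambda$. Clearly $|\nabla\Psi|\leq(\lambda+\kappa)E\leq G\Psi$. Also
\[
\Delta_S\Psi\leq(\lambda^2+n\lambda)E\leq2\lambda^2E,\qquad\Psi_{\tau\tau}=9\lambda^4p^{-2}E .
\]
If the spherical component of the unit vector $\nu$ has length at most $4\lambda/p$, then
\[
\nabla^2\Psi(\nu,\nu)\leq\Big[\Big(\frac{4\lambda^2}{p}+\kappa\Big)^2+\lambda\Big(\frac{4\lambda}p\Big)^2\Big]E\leq65\lambda^4p^{-2}E .
\]
Since $\lambda^2\leq\sqrt p$, the right side of \eqref{crit} is at most $(2+74p^{-1/2})\lambda^2E$. The left side is $3(1-n/p)\lambda^2E$. Thus \eqref{crit} holds for large $p$.

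At $r=\rho$ we have $\tau=\log(R/\rho)\leq t+\log(2/\eta)\leq2t$, so $\kappa\tau\leq6$. Moreover $\langle\theta_0,v\rangle\geq2\delta$. Lemma \ref{barrier} now gives
\[
\rho^{n-p}u(x+\rho\theta_0)^a\leq8(1+e^6)e^{-\lambda\delta}.
\]
As $\theta_0$ was arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{pf2}

\subsection{The lower bound}

Let $K$ be a continuum. For all small $R$ and all $y\in K$, the hypotheses of Lemma \ref{decay} hold. Iterating that lemma and using Lemma \ref{umu}, we obtain
\[
\mu_p(B(y,r))\leq Cr^{\gamma/(2p)}
\]
for small $r$, with $C$ independent of $y\in K$ and $r$. This proves a).

\subsection{Construction of the continuum}

Let $y_0,\dots,y_n$ be the vertices of a regular simplex with unit edges and centroid $0$. Then $1/3\leq|y_i|^2<1/2$. Fix a vertex $y=y_i$. For $1/2\leq\sigma\leq1$ and $0\leq\beta\leq1$, the vector $y$ and the $n$ vectors $\sigma y_k-\beta y$, $k\neq i$, span $\R^n$. They satisfy
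\[
(\sigma+n\beta)y+\sum_{k\neq i}(\sigma y_k-\beta y)=0 ,
\]
so they span $\R^n$ positively. By compactness there is $c_1=c_1(n)\geq1$ such that, for all these $\sigma,\beta$ and all unit vectors $\theta$,
\begin{equation}\label{span}
\max\Big\{\langle\theta,y\rangle,\ \max_{k\neq i}\langle\theta,\sigma y_k-\beta y\rangle\Big\}\geq\frac1{c_1}.
\end{equation}
We write $e_k(\sigma)=\sigma y_k-y$. The vectors $e_k(\sigma)$ and $y_k-\beta y$ have length between $1/\sqrt3$ and $1$.

Let $\alpha=\alpha(n)\in(0,n^{-2}]$ be a small constant. It is fixed in \eqref{choice} below, before $p_0$ is chosen. Let $J\geq1$ be the integer with $\sqrt p\leq\alpha p2^{-J}<2\sqrt p$. For $0\leq j\leq J$ put
\[
t_j=\alpha p\,2^{-j},\qquad\sigma_j=\frac12+\frac1{2(j+1)} .
\]

\emph{Rings.} For an integer $1\leq h<2^J$, define its \emph{level} $j(h)\in\{1,\dots,J\}$ by requiring $h$ to be an odd multiple of $2^{J-j(h)}$. Put $j(0)=0$ and $\ell_h=e^{-ht_J}$. For $0\leq h<2^J$, the $h$-th \emph{ring} at $y$ consists of the $n$ points
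\[
y+\ell_h\,e_k(\sigma_{j(h)}),\qquad k\neq i .
\]
These points lie in the simplex. The $0$-th ring consists of the other vertices.

\emph{Tips.} We form rings at each vertex. The vertices, together with the points of the rings with $h\geq1$, are called \emph{tips}. The \emph{scale} $\ell(z)$ of a tip $z$ is $e^{-\alpha p}$ if $z$ is a vertex, and $\ell_h$ if $z$ is in the $h$-th ring with $h\geq1$. If $y$ is the vertex to which the tip $z$ belongs, then
\begin{equation}\label{tips}
|z-y|\leq\ell(z),\qquad e^{-\alpha p}\leq\ell(z)\leq e^{-\sqrt p}.
\end{equation}

\emph{Pieces.} Join each tip $z$ to $0$ by a segment. Cut this segment at those of its interior points whose distances from $z$ are
\[
\frac{\ell(z)}{2p}\Big(1+\frac1{2p}\Big)^l,\qquad l=0,1,2,\dots
\]
We call the resulting subsegments \emph{pieces}. The \emph{base} of a piece is its endpoint nearer to $z$. The piece with base $z$ is called \emph{terminal}, and it has length $\ell(z)/(2p)$. Any other piece, with base $x$, has length at most $|x-z|/(2p)$. For large $p$, each segment has at most $p^2$ pieces, and there are at most $p^3$ pieces in all.

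Number the pieces $[x_\iota,x_\iota']$, where $x_\iota$ is the base, and let $r_\iota\leq1/(2p)$ be their lengths. Choose similarities $\phi_\iota$ with $\phi_\iota(y_0)=x_\iota$ and $\phi_\iota(y_1)=x_\iota'$. The ratio of $\phi_\iota$ is $r_\iota$. Let $K$ be the unique nonempty compact set with
\[
K=\bigcup_\iota\phi_\iota(K).
\]
No separation condition will be needed.

Each $\phi_\iota$ maps $\overline B(0,1)$ into itself, so $\operatorname{diam}K\leq2$. The point $y_0$ is fixed by the map of the terminal piece at $y_0$, so $y_0\in K$. Hence every base lies in $K$. In particular every tip, including $y_1$, lies in $K$. Thus $\phi_\iota(K)$ contains both endpoints of its piece. All the segments end at $0$, so the intersection graph of the sets $\phi_\iota(K)$ is connected. By Hata's theorem \cite{H85}, a self-similar set with this property is connected. So $K$ is a continuum.

\begin{lemma}\label{geom}
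For large $p$ the following statements hold.
\begin{itemize}
\item[a)] A tip $z$ in a ring of level $j\geq1$ is $\big((32c_1j^2)^{-1},\,\ell(z)/2,\,2t_j\big)$-surrounded.
\item[b)] The base $x$ of a nonterminal piece of $[z,0]$ is $\big((4c_1)^{-1},\,|x-z|/2,\,2t_J\big)$-surrounded.
\end{itemize}
\end{lemma}

\begin{proof}
a) Write $z=y+\ell_he_k(\sigma_j)$, where $y=y_i$. The ring with index $h'=h-2^{J-j}$ has level at most $j-1$, and $\ell_{h'}=e^{t_j}\ell_h$. Put $\sigma=\sigma_{j(h')}$. Then
\[
\Big(1-\frac{\sigma_j}\sigma\Big)y=-e_k(\sigma_j)+\frac{\sigma_j}\sigma\,e_k(\sigma),\qquad 1-\frac{\sigma_j}\sigma\geq\sigma_{j-1}-\sigma_j\geq\frac1{4j^2}.
\]
Let $\theta$ be a unit vector. By this identity and \eqref{span} with $\beta=1$, at least one of the vectors $-e_k(\sigma_j)$ and $e_l(\sigma)$, $l\neq i$, has inner product at least $(8c_1j^2)^{-1}$ with $\theta$.

The vector from $z$ to $y$ is $-\ell_he_k(\sigma_j)$. The vectors from $z$ to the points of the ring $h'$ are
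\[
\ell_{h'}\big(e_l(\sigma)-e^{-t_j}e_k(\sigma_j)\big),\qquad l\neq i .
\]
Since $j\leq\log_2p$, we have $e^{-t_j}\leq e^{-\sqrt p}\leq(16c_1j^2)^{-1}$ for large $p$. So one of these $n+1$ vectors satisfies the second inequality in \eqref{surr} with $\eta=(32c_1j^2)^{-1}$. All of them have length between $\ell_h/2$ and $2e^{t_j}\ell_h\leq e^{2t_j}\ell_h/2$. This proves a).

b) Let $y=y_i$ be the vertex to which $z$ belongs, and put $\rho=|x-z|/2$. By \eqref{tips}, the direction from $x$ to $z$ is
\[
\frac z{|z|}=\frac y{|y|}+O(e^{-\sqrt p}).
\]
We surround $x$ by $z$ together with one ring at $y$.

Suppose first that $|x-z|\leq p^{-2}$. We have $|x-z|\geq\ell(z)/(2p)$. By \eqref{tips}, this gives $|x-y|\leq3p|x-z|$ and $p^2|x-z|\geq e^{-\alpha p}$. The numbers $\ell_h$ decrease from $1$ to $e^{t_J}e^{-\alpha p}$ with ratio $e^{-t_J}$. So there is an $h$ with
\[
p^2|x-z|\leq\ell_h\leq e^{t_J}p^2|x-z| .
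\]
The vectors from $x$ to the points of the $h$-th ring are $\ell_h\big(e_l(\sigma_{j(h)})+O(1/p)\big)$, $l\neq i$.

Suppose next that $|x-z|>p^{-2}$. Write $x=\beta z$ with $0<\beta<1$. The vectors from $x$ to the points of the $0$-th ring are $y_l-\beta y+O(e^{-\sqrt p})$, $l\neq i$.

In both cases, for large $p$, the $n+1$ chosen points are at distance between $\rho$ and $e^{2t_J}\rho$ from $x$. By \eqref{span}, for each unit vector $\theta$ one of them satisfies the second inequality in \eqref{surr} with $\eta=(4c_1)^{-1}$.
\end{proof}

\subsection{The dimension estimate}

Suppose for the moment that $u$ is admissible for $K$ with $\overline B(y_0,p)\subset N$. We claim that
\begin{equation}\label{step}
M(x_\iota,p\,r_\iota)\leq\pi_\iota\,M(y_0,p)\qquad\text{for every }\iota,
\end{equation}
where, for some $c_2=c_2(n)$ independent of $\alpha$,
\[
\pi_\iota=
\begin{cases}
8&\text{for a terminal piece at a vertex},\\[2pt]
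c_2\exp\Big(-\dfrac{2^{j/2}}{c_2\,j^2\sqrt\alpha}\Big)&\text{for a terminal piece at a tip of level }j\geq1,\\[8pt]
c_2\exp\big(-p^{1/4}/c_2\big)&\text{for a nonterminal piece.}
\end{cases}
\]
The first case is \eqref{shift}. The other two follow from Lemmas \ref{geom} and \ref{shadow} and from \eqref{mono}. Lemma \ref{shadow} applies because $\sqrt p\leq2t_j\leq\alpha p\leq p/n^2$ for $1\leq j\leq J$, and because $(32c_1j^2)^{-1}\geq p^{-1/10}$ for large $p$.

There are $n(n+1)2^{j-1}$ tips of level $j$. We now fix $\alpha=\alpha(n)$ so small that
\begin{equation}\label{choice}
\sum_{j=1}^\infty n(n+1)2^{j-1}\sqrt{c_2}\,\exp\Big(-\frac{2^{j/2}}{2c_2\,j^2\sqrt\alpha}\Big)\leq\frac14 .
\end{equation}
We then take $p_0$ so large that $p^3\sqrt{c_2}\exp(-p^{1/4}/(2c_2))\leq1/4$ for $p\geq p_0$. Finally we put
\[
\delta=\frac{\log(12(n+1))}{\alpha p}.
\]
The $n+1$ terminal pieces at the vertices have $r_\iota\leq e^{-\alpha p}$. Their total contribution to $\sum\pi_\iota^{1/2}r_\iota^\delta$ is therefore at most $\sqrt8/12<1/4$. For the other pieces we use only $r_\iota\leq1$. Altogether,
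\begin{equation}\label{sum}
\sum_\iota\pi_\iota^{1/2}r_\iota^\delta\leq\frac34 .
\end{equation}

Now let $u$ be any function admissible for $K$. For a word $\mathbf i=\iota_1\cdots\iota_l$ put
\[
\phi_{\mathbf i}=\phi_{\iota_1}\circ\dots\circ\phi_{\iota_l},\quad r_{\mathbf i}=r_{\iota_1}\cdots r_{\iota_l},\quad K_{\mathbf i}=\phi_{\mathbf i}(K),\quad M_{\mathbf i}=M(\phi_{\mathbf i}(y_0),p\,r_{\mathbf i}).
\]
If $l$ is large, then $u\circ\phi_{\mathbf i}$ is admissible for $K$ and is defined near $\overline B(y_0,p)$. Here we use that the $p$-Laplace equation is invariant under similarities. Applying \eqref{step} to $u\circ\phi_{\mathbf i}$ gives $M_{\mathbf i\iota}\leq\pi_\iota M_{\mathbf i}$. By Lemma \ref{umu} and \eqref{mono}, $\mu_p(K_{\mathbf i})\leq C(p,n)M_{\mathbf i}$. Hence \eqref{sum} yields, with $C$ independent of $l$,
\begin{equation}\label{final}
\sum_{|\mathbf i|=l}\mu_p(K_{\mathbf i})^{1/2}\,r_{\mathbf i}^\delta\leq C\,(3/4)^l .
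\end{equation}

Call $\mathbf i$ \emph{light} if $\mu_p(K_{\mathbf i})<r_{\mathbf i}^{2\delta}$, and \emph{heavy} otherwise. From \eqref{final},
\[
\sum_{|\mathbf i|=l,\ \mathbf i\text{ light}}\mu_p(K_{\mathbf i})\leq C(3/4)^l,\qquad
\sum_{|\mathbf i|=l,\ \mathbf i\text{ heavy}}r_{\mathbf i}^{2\delta}\leq C(3/4)^l .
\]
By the first inequality and the Borel--Cantelli lemma, $\mu_p$-almost every point of $K$ lies in a heavy $K_{\mathbf i}$ of every sufficiently large length. By the second inequality, the set of such points has zero $\rh^{2\delta}$ measure. Thus $\hd\mu_p\leq2\delta=c(n)/p$, which proves b).

\subsection{The simply connected domain}

Let $n=2$. Take a regular polygon centered at $0$, with unit sides and inradius greater than $10$. On each side place an isometric copy of $K$, with $y_0$ and $y_1$ going to the endpoints of that side. The union $K'$ of these copies is a continuum which misses $0$.

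The set $K'$ separates $0$ from $\infty$. Suppose instead that a path from $0$ to $\infty$ misses $K'$. Then it misses a thin neighborhood of each copy. Within these neighborhoods we can join consecutive vertices of the polygon by arcs. The resulting loop winds once around $0$, because each arc stays within distance $3$ of a vertex of its side. So the loop meets the path, which is a contradiction.

Let $\Om$ be the component of $\R^2\setminus K'$ containing $0$. It is bounded and simply connected, and $\partial\Om\subset K'$. Take any function defining a $p$-harmonic measure for $\Om$, and extend it by $0$ to $\R^2\setminus\Om$. It is then admissible for each of the finitely many copies of $K$. Part b) gives $\hd\mu_p\leq c/p$. This proves c) and completes the proof of Theorem \ref{main2}. \qed

\end{document}
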